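# DECIDING THE SEPARATION OF SEMIALGEBRAIC SETS WITH MONOMIALS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorem of Acquistapace, Andradas and Broglia that the separation of two semialgebraic sets by a polynomial is decidable. On a normal crossing model, we attach a parity to each flag of strata. The sets are separable exactly when these finitely many parities can be chosen so that certain explicit monomials separate them locally. A partition of unity and Weierstrass approximation then glue the monomials into one polynomial. No spaces of orderings are used. The argument also yields the criterion by shadows and counter-shadows.

## INTRODUCTION

Take two semialgebraic subsets $A$ and $B$ of a real algebraic set $M\subset\mathbb R^n$. Can an algorithm tell whether some regular function on $M$ is positive on $A$ and negative on $B$?

Acquistapace, Andradas and Broglia showed that it can [AcAnBg, Theorem 7.6]. We give a direct proof in the same generality: $M$ may be singular, reducible or unbounded, and $A$ and $B$ are arbitrary.

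The basic obstruction is already visible in the plane. Let $B$ be one open quadrant and $A$ the union of the other three. Each axis has a half that runs between $A$ and $B$, so a separating polynomial has odd order along it. The other half has $A$ on both sides, so the order is even. Hence no such polynomial exists. In higher dimension one must also consider the order along a hypersurface inside a hypersurface, and so on. Our main point is that a consistent choice of all these parities is enough to *construct* a separating polynomial.

The proof in [AcAnBg] goes through the orderings of the function field. Bröcker's separation theorem [Br] locates an obstruction in a finite space of orderings. Using Marshall's structure theory, a density theorem approximates that space by a geometric one. The obstruction is then carried back to a fixed model, where it gives a criterion that is applied recursively on the dimension. In dimension 3 this criterion had been obtained by another method in [AcBgFo]. We need none of these steps. We keep only the standard tools listed in Section 1, which also underlie [AcAnBg], and the division of the problem into two parts:

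I: Deciding separation outside a proper algebraic subset.

II: Shrinking that subset until it misses $A\cup B$.

In Section 2 we attach monomials to a choice of parities. The new device is to give the $j$-th hypersurface of a flag the exponent $2j$ or $2j+1$. This makes the monomials at different points comparable (Lemma 2.3). In Section 3 we glue them and obtain a finite criterion (Theorem 3.1). The criterion of [AcAnBg] follows from it (Corollary 3.3). Section 4 settles part I (Theorem 4.1), and Section 5 settles part II and the main result (Theorem 5.2). The density theorem and the universal obstruction theorem of [AcAnBg] are neither used nor reproved.

Several ingredients come from earlier work. The successive orders in Lemma 2.2 form the usual lexicographic valuation, cf. [AcAnBg, Construction 1.1]. The gluing extends the classical separation of disjoint compact sets by Weierstrass approximation. Averkov and Bröcker [AvBr, §2 and §4] glue local separators for sets with finite intersection and for polytopes. In the latter case they damp each local polynomial by a high power of a cut-off polynomial, as we do. Lemma 5.1 is a form of the Łojasiewicz argument in [AcAnBg, Theorem 7.1], which extends a result of [AcBgFo]. We iterate it directly, so the "separation nullspace" of [AcAnBg] never has to be located.

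## 1. Conventions and Standard Tools

All algebraic sets are real and affine. Closures and neighbourhoods are Euclidean unless stated otherwise.

**Definition 1.1.** *A function $f$* separates *$A$ and $B$ if $f>0$ on $A$ and $f<0$ on $B$. It* weakly separates *them if $f\ge 0$ on $A$ and $f\le0$ on $B$. The sets are* separable *if a polynomial separates them. Subsets $A,B$ of an irreducible algebraic set $T$ are* generically separable in $T$ *if they are weakly separated by a polynomial that is not identically zero on $T$.*

A quotient $u/v$ has the sign of $uv$, so regular functions give the same notions as polynomials. For generic separation it suffices to have a nonzero rational function $u/v$ with the right signs outside a proper algebraic subset $Y\subset T$. Indeed, we may replace it by $uvh^2$, where $h$ vanishes on $Y$ but not on all of $T$. Thus generic separability is a birational invariant.

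Let $X$ be nonsingular and irreducible. A *normal crossing divisor* in $X$ is a union $D=W_1\cup\dots\cup W_r$ of irreducible hypersurfaces, called *walls*, with the following property. For $p\in X$ put $I(p)=\{i\mid p\in W_i\}$. Then each $W_i$ with $i\in I(p)$ has a *local equation* $x_{p,i}$, that is, a polynomial vanishing on $W_i$ and generating its ideal in the local ring $\mathcal O_{X,p}$, and these equations have independent differentials on $X$ at $p$.

As in [AcAnBg], the input of an algorithm is defined over the field $\mathbb R_0$ of real algebraic numbers. Besides the Weierstrass approximation theorem, we use four facts.

**(F1)** (Tarski [Ta]) Quantifiers can be eliminated effectively from first order formulas of ordered fields with coefficients in $\mathbb R_0$. In particular, closures of semialgebraic sets are computable. The truth of a sentence is decidable, and is the same in $\mathbb R_0$ and in $\mathbb R$.

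**(F2)** ([BeNe], [Ne]) The ideal and the irreducible components of an algebraic set defined over $\mathbb R_0$ are defined over $\mathbb R_0$ and can be computed.

**(F3)** (Hironaka [Hk]; for algorithms see [BiMi], [BGMW]) Let $T$ be an irreducible algebraic set and $h$ a polynomial not identically zero on $T$. There are a compact nonsingular irreducible algebraic set $X$, a normal crossing divisor $D\subset X$, and a biregular isomorphism $\varphi$ of $X\setminus D$ onto a nonempty Zariski open subset of $T\setminus\{h=0\}$. They can be computed when $T$ and $h$ are defined over $\mathbb R_0$. (Resolve the projective closure of $T$, together with $\{h=0\}$ and the part at infinity, and take real points. Recall that $\mathbb P^m(\mathbb R)$ is affine.)

**(F4)** (Łojasiewicz inequality [BCR, §2.6]) Let $S\subset\mathbb R^n$ be closed and semialgebraic. Let $f,g$ be polynomials such that $g$ vanishes on $S\cap\{f=0\}$. Then $|g|^N\le u|f|$ on $S$ for some integer $N\ge1$ and some everywhere positive polynomial $u$.

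## 2. Flags and Monomials

In this section and the next, $X$ is a compact nonsingular irreducible algebraic set of dimension $d$, and $D=W_1\cup\dots\cup W_r$ is a normal crossing divisor.

A nonempty intersection $\bigcap_{i\in L}W_i$ is nonsingular of codimension $\#L$, so its irreducible components are disjoint. We call these components *strata*. For $L\subset I(p)$ we write $T_L(p)$ for the one through $p$. In particular $T_\emptyset(p)=X$.

For each $p\in X$ we fix local equations $x_{p,i}$ and two further objects:

- A polynomial $h_p$ with $h_p(p)=1$ that vanishes on every stratum not containing $p$.
- A neighbourhood $Q_p$ that is a closed cube centred at $p$, in analytic coordinates which include the $x_{p,i}$. We take it so small that $h_p$ has no zero on it, that it meets only the walls through $p$, and that $W_i\cap Q_p=\{x_{p,i}=0\}\cap Q_p$ for $i\in I(p)$.

The subset of $Q_p$ given by $x_{p,i}=0$ for $i\in L$ is connected, so it equals $T_L(p)\cap Q_p$. The signs of the $x_{p,i}$ divide $Q_p\setminus D$ into connected pieces, which we call *orthants*.

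An enumeration $\pi=(i_1,\dots,i_k)$ of $I(p)$ gives a chain of strata
$$X=T_0\supset T_1\supset\dots\supset T_k,\qquad T_j=T_{\{i_1,\dots,i_j\}}(p).$$
A *flag* is an initial segment $(T_1,\dots,T_j)$, $j\geq 1$, of such a chain. It determines $i_1,\dots,i_j$, because a stratum of codimension $l$ lies in exactly $l$ walls. There are finitely many flags.

**Definition 2.1.** *A* parity function *is a map $e$ from the set of flags to $\{0,1\}$. Its* monomials *are, in the notation above,*
$$m_{p,\pi}=\prod_{j=1}^k x_{p,i_j}^{\;2j+e(T_1,\dots,T_j)}.$$
*For $p\notin D$ there is one such monomial, the constant $1$.*

First we extract parities from a polynomial.

**Lemma 2.2.** *Let $f$ be a polynomial not identically zero on $X$. There is a parity function with the following property. For all $p$ and $\pi$ there is $\varepsilon=\pm1$ such that every orthant of $Q_p$ contains a point where $\varepsilon f\,m_{p,\pi}>0$.*

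*Proof.* Fix $p$ and $\pi$, and write $x_j=x_{p,i_j}$. The local ring of $T_{j-1}$ at $p$ is regular, and $x_j$ generates the ideal of $T_j$ in it. Starting from $f_0=f$, write in this ring
$$f_{j-1}=x_j^{a_j}u_j,\qquad\text{with}\quad f_j:=u_j|_{T_j}\neq0 .$$
Set $e(T_1,\dots,T_j)=a_j \bmod 2$.

This is well defined. Suppose that another pair $(p',\pi')$ gives the same $T_1,\dots,T_j$. Its first $j$ local equations differ from $x_1,\dots,x_j$ by units of the local ring of $X$ along $T_j$. For $l\le j$, the restriction of such a unit to $T_{l-1}$ has order zero along $T_l$. By induction on $l\le j$, the order $a_l$ is unchanged, and $f_l$ is multiplied by the restriction of such a unit.

Let $U\subset Q_p$ be an open neighbourhood of $p$ such that each $u_j$ is regular on $T_{j-1}\cap U$. Since $T_k$ is nonsingular and irreducible, there is $z_k\in T_k\cap U$ with $f_k(z_k)\ne0$. Let $\varepsilon$ be the sign of $f_k(z_k)$.

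Consider the orthant where each $x_j$ has sign $s_j$. For $j=k,\dots,1$, obtain $z_{j-1}\in T_{j-1}\cap U$ from $z_j$ by changing the coordinate $x_j$ from $0$ to a number of sign $s_j$, so small that $u_j$ keeps its sign. Then
$$\operatorname{sign}f_{j-1}(z_{j-1})=s_j^{a_j}\operatorname{sign}f_j(z_j).$$
The point $z_0$ lies in the orthant, and $f(z_0)$ has sign $\varepsilon\prod_j s_j^{a_j}$. This is the sign of $\varepsilon m_{p,\pi}(z_0)$. □

Next we compare the monomials at different points. This is the purpose of the term $2j$.

**Lemma 2.3.** *Let $e$ be any parity function and put $N=2d(d+2)$. For all $p,q\in X$ and every enumeration $\pi$ of $I(p)$, there is a constant $C$ such that*
$$|h_p^N\,m_{p,\pi}|\le C\max_\tau|m_{q,\tau}|\quad\text{on }Q_q,$$
*where $\tau$ runs over the enumerations of $I(q)$.*

*Proof.* Write $x_i=x_{q,i}$. Polynomials are Lipschitz in the coordinates of the cube $Q_q$. Moreover $x_{p,i}$ vanishes on $W_i$, and $h_p$ vanishes on the strata that miss $p$. Hence there is $c>0$ such that, on $Q_q$,
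$$|x_{p,i}|\le c|x_i|\qquad\text{for } i\in I(p)\cap I(q),\tag{1}$$
$$|h_p|\le c\max_{i\in L}|x_i|\qquad\text{for } L\subset I(q)\text{ with }p\notin T_L(q).\tag{2}$$

Fix $y\in Q_q$ and put
$$L=\{i\in I(q)\ :\ c|x_i(y)|<|h_p(y)|\}.$$
Then $p\in T_L(q)$. This is trivial if $L=\emptyset$, and otherwise follows from (2). In particular $L\subset I(p)$. Let $\tau$ enumerate $I(q)$ by listing first the elements of $L$, in the order they have in $\pi$, and then the others. Let $\alpha_i$ and $\beta_i$ be the exponents of the index $i$ in $m_{p,\pi}$ and in $m_{q,\tau}$.

We claim that $\beta_i\le\alpha_i$ for $i\in L$. Let $i$ have position $j$ in $\tau$ and position $j'$ in $\pi$, so that $j\le j'$. If $j<j'$, then $\beta_i\le 2j+1<2j'\le\alpha_i$. If $j=j'$, then $\tau$ and $\pi$ have the same first $j$ entries, all in $L$. The corresponding strata through $q$ contain $T_L(q)$, hence $p$. So the two flags of length $j$ coincide, and $\beta_i=\alpha_i$. This proves the claim.

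We also have $\sum_i\beta_i\le\sum_{j=1}^d(2j+1)\le N$. Since polynomials are bounded on $X$, discarding factors gives, at the point $y$,
$$|h_p^N m_{p,\pi}|\le C'\prod_{i\in L}|x_{p,i}|^{\beta_i}\prod_{i\in I(q)\setminus L}|h_p|^{\beta_i}\le C'\prod_{i\in I(q)}(c|x_i|)^{\beta_i}\le C\,|m_{q,\tau}|.$$
The second inequality uses (1) and the definition of $L$. There are finitely many pairs $(L,\tau)$, so the constants can be chosen independently of $y$. □

## 3. The parity criterion

Let $A$ and $B$ be disjoint unions of connected components of $X\setminus D$. Let $\sigma$ be the function equal to $1$ on $A$, to $-1$ on $B$, and to $0$ elsewhere. It is constant on each orthant.

**Theorem 3.1.** (Parity criterion) *The following are equivalent:*

a) *$A$ and $B$ are separable.*

b) *$A$ and $B$ are generically separable in $X$.*

c) *There is a parity function such that, for all $p$ and $\pi$, one of $\pm m_{p,\pi}$ separates $A$ and $B$ in a neighbourhood of $p$.*

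*Proof.* In *c)* we may always take the neighbourhood to be $Q_p$, since $\sigma$ and the sign of $m_{p,\pi}$ are constant on its orthants. The implication from *a)* to *b)* is clear.

Assume *b)*, so that $\sigma f\ge0$ for some polynomial $f$ not identically zero on $X$. Apply Lemma 2.2. In each orthant of $Q_p$ contained in $A\cup B$, it gives a point where $\varepsilon m_{p,\pi}$, $f$ and $\sigma$ have the same nonzero sign. Hence $\varepsilon\sigma m_{p,\pi}>0$ on the whole orthant. This is *c)*.

Assume *c)*. Choose signs $\varepsilon_{p,\pi}$ such that $\varepsilon_{p,\pi}m_{p,\pi}$ separates $A$ and $B$ in $Q_p$, and set
$$g_p=h_p^N\sum_\pi\varepsilon_{p,\pi}\,m_{p,\pi}.$$
On $(A\cup B)\cap Q_q$ there is no cancellation in $g_q$: we have $\sigma g_q=h_q^N\sum_\tau|m_{q,\tau}|$. Also $h_q^N$ has a positive lower bound on $Q_q$. So Lemma 2.3 gives, for each pair $p,q$, a constant $C>0$ with
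$$\sigma g_q>0\quad\text{and}\quad |g_p|\le C\sigma g_q\qquad\text{on }(A\cup B)\cap Q_q.\tag{3}$$

Choose a finite set $P\subset X$ such that the interiors of the $Q_q$, $q\in P$, cover $X$. Take one constant $C$ valid for all $p,q\in P$. Let $(\theta_q)_{q\in P}$ be a continuous partition of unity subordinate to this cover. By the Weierstrass theorem there are polynomials $w_q$ with $\sum_{q\in P}|w_q-\theta_q|\le 1/(2C)$ on $X$. Put
$$f=\sum_{q\in P}w_q\,g_q .$$
Let $y\in A\cup B$ and $\mu=\max_{p\in P}|g_p(y)|$. By (3) we have $\mu>0$, and $\sigma(y)g_q(y)\ge\mu/C$ whenever $\theta_q(y)\neq0$. Therefore
$$\sigma(y)f(y)\ \ge\ \sum_{q\in P}\theta_q(y)\,\sigma(y)g_q(y)-\frac{\mu}{2C}\ \ge\ \frac{\mu}{2C}\ >\ 0 .$$
So $f$ separates $A$ and $B$. □

**Remark 3.2** *a)* Condition *c)* does not depend on the local equations, since a unit has constant sign near $p$. It is a finite linear system over $\mathbb F_2$. Take two orthants at $p$ contained in $A\cup B$, with signs $s,s'$ listed in the order $\pi$. They impose the equation
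$$\sum_{j\,:\,s_j\ne s'_j}e(T_1,\dots,T_j)=\begin{cases}0&\text{if both lie in }A\text{ or both lie in }B,\\ 1&\text{otherwise.}\end{cases}$$

*b)* One monomial at each point would not suffice. Let two walls $\{x=0\}$ and $\{y=0\}$ of a surface cross at $p$, with $A$ and $B$ locally the first and third quadrants. Suppose that somewhere else each wall has $A$ on both sides. Then a separating polynomial has even order along both walls, while a monomial separating near $p$ has odd degree. In this case the proof uses $x^2y^5+x^5y^2$. □

Before turning to algorithms we recover the geometric criterion of [AcAnBg]. It is not needed in the rest of the paper. For a wall $W$, take a polynomial $t$ of order one along $W$. Consider the traces on $W$ of the closures of $\{\sigma t^a>0\}$ and $\{\sigma t^a<0\}$. For $a=0$ these are the *shadows* of $A$ and $B$, and for $a=1$ they are the *counter-shadows*.

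**Corollary 3.3.** *$A$ and $B$ are generically separable exactly when, on every wall $W$, at least one of these two pairs is generically separable in $W$.*

*Proof.* Let $f\neq0$ satisfy $\sigma f\ge0$, and let its order along $W$ be $2l+a$ with $a\in\{0,1\}$. Then $v^2f=t^{2l+a}g$ for polynomials $v,g$ not identically zero on $W$. Thus $\sigma t^ag\ge0$ off the nowhere dense set $\{t=0\}$. By continuity, $g$ weakly separates the closures of the open sets $\{\sigma t^a>0\}$ and $\{\sigma t^a<0\}$.

Conversely, for each $W$ let $g$ weakly separate the pair with index $a$, where $g|_W\neq0$, and put $f_W=t^ag$. A point $z\in W$ with $g(z)>0$ is not in the closure of $\{\sigma t^a<0\}$, and symmetrically if $g(z)<0$. So $\sigma f_W\ge0$ near every point of $W$ where $g\ne0$.

On the flags with $T_1=W$, define $e$ by applying Lemma 2.2 to $f_W$. In the proof of that lemma we then have $f_1=((t/x_1)^ag)|_W$, so $g(z_1)\ne0$. Taking $z_0$ close enough to $z_1$, we get $\sigma(z_0)f_W(z_0)\ge0$. This inequality at $z_0$ is all that was used to derive *c)* from *b)*. At points outside $D$ condition *c)* is automatic. Hence *c)* holds, and Theorem 3.1 applies. □

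Suppose that two disjoint open semialgebraic sets have their boundaries in $D$ up to a set of codimension two. They differ from unions of components of $X\setminus D$ by nowhere dense sets, and this affects neither side of the corollary. Thus we obtain [AcAnBg, Theorem 5.5].

## 4. Deciding generic separation

**Theorem 4.1.** *There is an algorithm which, given semialgebraic subsets $A,B$ of an irreducible algebraic set $T$, decides whether they are generically separable in $T$.*

*Proof.* Let $h$ be the product of those polynomials in the descriptions of $A$ and $B$ that are not identically zero on $T$. Compute $X$, $D$ and $\varphi$ by (F3). By birational invariance we may replace $A,B$ by $A'=\varphi^{-1}(A)$ and $B'=\varphi^{-1}(B)$.

Each describing polynomial, composed with $\varphi$, has constant sign on every connected component of $X\setminus D$. So $A'$ and $B'$ are unions of such components. If they meet, any weakly separating polynomial vanishes on a nonempty open set, hence on $X$, and the answer is NO.

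Otherwise Theorem 3.1 applies. By (F2) we can list the strata, the flags and the finitely many parity functions. It remains to test *c)* for a given $e$.

Compute generators of the ideal of each wall. At a point $p$ of the wall, some generator has nonzero differential on $X$, and any such generator is a local equation. For each flag $(T_1,\dots,T_k)$, with walls $W_{i_1},\dots,W_{i_k}$, and each choice of one generator $x_j$ for every $W_{i_j}$, form the following first order sentence:

> For every $p\in T_k$ that lies on no other wall, and at which each $dx_j$ is nonzero on $X$, there is a ball around $p$ in which one of $\pm\prod_j x_j^{2j+e(T_1,\dots,T_j)}$ separates $A'$ and $B'$.

Condition *c)* for $e$ is the conjunction of these finitely many sentences, so (F1) decides it. □

## 5. From generic separation to separation

The exceptional set can be shrunk one step at a time.

**Lemma 5.1.** *Let $A,B\subset\mathbb R^n$ be closed semialgebraic sets, and let $Z'\subset Z$ be algebraic sets. Suppose that $A\setminus Z$ and $B\setminus Z$ are separable, and that $(A\cap Z)\setminus Z'$ and $(B\cap Z)\setminus Z'$ are separable. Then $A\setminus Z'$ and $B\setminus Z'$ are separable.*

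*Proof.* Let $f$ separate the first pair and $g$ the second. Multiplying by nonnegative equations of $Z$ and $Z'$, we may assume that $f=0$ on $Z$ and $g=0$ on $Z'$. Consider the closed set
$$S=(A\cap\{g\le0\})\cup(B\cap\{g\ge0\}).$$
A zero of $f$ in $S$ lies in $Z$ by the choice of $f$, and then in $Z'$ by the choice of $g$. So it is a zero of $g$, and (F4) gives $|g|^N\le u|f|$ on $S$ with $u>0$. Replacing $N$ by $N+1$ and $u$ by $(1+g^2)u$ if necessary, we make $N$ odd.

Put $F=2uf+g^N$, and take a point of $A\setminus Z'$. There $f\ge0$, so $F>0$ if $g>0$. If $g\le0$, the point lies in $S\setminus Z'$, so $f>0$ and $F\ge uf>0$. Symmetrically, $F<0$ on $B\setminus Z'$. □

**Theorem 5.2.** *There is an algorithm which, given semialgebraic subsets $A,B$ of an algebraic set $M\subset\mathbb R^n$, decides whether some regular function on $M$ is positive on $A$ and negative on $B$.*

*Proof.* Start with $Z=M$ and proceed as follows.

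1. If $Z\cap(A\cup B)=\emptyset$, answer YES.
2. Choose an irreducible component $T$ of $Z$ that meets $A\cup B$. Use Theorem 4.1 to decide whether $\overline A\cap T$ and $\overline B\cap T$ are generically separable in $T$. If they are not, answer NO.
3. Find a polynomial $g$ over $\mathbb R_0$, not identically zero on $T$, that weakly separates them. Let $Z'$ be the union of $T\cap\{g=0\}$ and the other components of $Z$. Replace $Z$ by $Z'$ and return to step 1.

In step 3 a suitable $g$ exists over $\mathbb R$. For a fixed degree this is a first order statement, so one exists over $\mathbb R_0$ by (F1). We find it by listing all polynomials over $\mathbb R_0$ and testing each. Since $T\not\subset Z'$, the set $Z$ decreases strictly at every pass. By Hilbert's basis theorem the procedure stops.

An answer NO is correct. A polynomial separating $A$ and $B$ would weakly separate their closures, and it would not vanish identically on $T$, because $T$ meets $A\cup B$.

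To see that an answer YES is correct, we check that $\overline A\setminus Z$ and $\overline B\setminus Z$ are separable at every stage. At the start both are empty. In step 3 we have $Z\setminus Z'\subset T\setminus\{g=0\}$, so $g$ separates $(\overline A\cap Z)\setminus Z'$ and $(\overline B\cap Z)\setminus Z'$. By Lemma 5.1 the property passes from $Z$ to $Z'$. When $Z$ misses $A\cup B$, it shows that $A$ and $B$ are separable. □

## References

[AcAnBg] F. Acquistapace, C. Andradas, F. Broglia: *Separation of semialgebraic sets*, J. Amer. Math. Soc. 12 (1999), 703–728. Statement numbers refer to arXiv:alg-geom/9611023.

[AcBgFo] F. Acquistapace, F. Broglia, E. Fortuna: *A separation theorem in dimension 3*, Nagoya Math. J. 143 (1996), 171–193.

[AvBr] G. Averkov, L. Bröcker: *Minimal polynomial descriptions of polyhedra and special semialgebraic sets*, arXiv:1002.0921.

[BeNe] E. Becker, R. Neuhaus: *Computation of real radicals of polynomial ideals*, in Computational Algebraic Geometry, Progr. Math. 109, Birkhäuser, 1993, 1–20.

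[BGMW] E. Bierstone, D. Grigoriev, P. Milman, J. Włodarczyk: *Effective Hironaka resolution and its complexity*, Asian J. Math. 15 (2011), 193–228; arXiv:1206.3090.

[BiMi] E. Bierstone, P. Milman: *Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant*, Invent. Math. 128 (1997), 207–302.

[BCR] J. Bochnak, M. Coste, M.-F. Roy: *Real Algebraic Geometry*, Springer, 1998.

[Br] L. Bröcker: *On the separation of basic semialgebraic sets by polynomials*, Manuscripta Math. 60 (1988), 497–508.

[Hk] H. Hironaka: *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. 79 (1964), 109–326.

[Ne] R. Neuhaus: *Computation of real radicals of polynomial ideals II*, J. Pure Appl. Algebra 124 (1998), 261–280.

[Ta] A. Tarski: *A Decision Method for Elementary Algebra and Geometry*, University of California Press, 1951.
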